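\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title[DLA on non-Liouville groups]{Radius, boundary and ends of diffusion-limited aggregation on non-Liouville groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every non-Liouville Cayley graph, diffusion-limited aggregation (DLA) with $n$ particles has radius of order $\log n$, and that an independent random walk visits the final aggregate at a set of times of positive upper density. In particular, the aggregate reaches the whole Poisson boundary, which answers a question of Benjamini and Yadin. They also asked for a characterization of when the aggregate has infinitely many ends. We show that none exists in terms of the group: there is a one-ended hyperbolic group on which DLA has one end for one generating set and infinitely many ends for another.
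\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffusion-limited aggregation, introduced by Witten and Sander \cite{WS}, is a random set that grows by capturing particles which diffuse in from infinity. We begin with its definition. Let $\cG=(V,E)$ be a connected, simple, transient graph in which every vertex has degree $D$, and fix $o\in V$. On a Cayley graph, $o$ is the identity. Let $\{S_k\}_{k\ge0}$ be the simple random walk, with law $\PP_x$ when it starts from $x$. For a finite non-empty $K\subset V$ and $y\in K$, the escape probability and the harmonic measure are
\begin{equation}
\Es_K(y):=\PP_y(S_k\notin K\text{ for all }k\ge1),\qquad
\mathbb{H}_K(y):=\frac{\Es_K(y)}{\sum_{z\in K}\Es_K(z)}.
\end{equation}
Write $\partial A$ for the set of vertices outside $A$ with a neighbor in $A$, and put $\overline A:=A\cup\partial A$. DLA starts from $A_1=\{o\}$, and $A_{n+1}$ is obtained from $A_n$ by adding a vertex with law $\mathbb{H}_{\overline{A_n}}$. This law is supported on $\partial A_n$. The final aggregate is $A_\infty:=\bigcup_n A_n$.

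We consider three questions about DLA on Cayley graphs.
\begin{itemize}
\item[\textbf{Q1}:] \textit{What is the order of the radius of $A_n$?}
\item[\textbf{Q2}:] \textit{When the Poisson boundary is non-trivial, is each of its points a limit of vertices of $A_\infty$?}
\item[\textbf{Q3}:] \textit{When does $A_\infty$ have infinitely many ends, in particular on non-amenable or hyperbolic groups?}
\end{itemize}
The last two are Questions 6.2 and 6.1 of Benjamini and Yadin \cite{BY}.

\subsection{Radius of the aggregate}
Let $|x|$ be the graph distance from $o$ to $x$, and let $\rad(A):=\max_{x\in A}|x|$. On $\mathbb{Z}^d$, Kesten \cite{K87,K90} obtained polynomial upper bounds for $\rad(A_n)$, and the true order is unknown. Benjamini and Yadin \cite{BY} extended his method to many other graphs. They obtained a bound of order $\log n$ in the non-amenable case, and a polylogarithmic bound under the weaker assumption of exponential growth.

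A graph is \emph{non-Liouville} if it carries a non-constant bounded harmonic function. For a Cayley graph, this is equivalent to the positivity of the asymptotic entropy $h$, and also of the speed $\ell$, of the random walk (see Lemma \ref{lem_entropy}). This class contains all non-amenable Cayley graphs. It also contains many amenable ones, such as those of the lamplighter groups $\mathbb{Z}_2\wr\mathbb{Z}^d$ with $d\ge3$ \cite{KV}. Our first result answers \textbf{Q1} for the whole class.

\begin{theorem}\label{thm_radius}
On every non-Liouville Cayley graph, almost surely
\begin{equation}
\frac1{\log D}\le\liminf_{n\to\infty}\frac{\rad(A_n)}{\log n}\le\limsup_{n\to\infty}\frac{\rad(A_n)}{\log n}\le\frac{eD}{h}.
\end{equation}
\end{theorem}

Kesten's method bounds the harmonic measure of a single vertex, uniformly over all possible aggregates. We use a conservation law instead: in a natural time parametrization, the expected time that a random walk spends in the aggregate grows at unit rate (Lemma \ref{lem_green}). Such laws go back to Richardson \cite{Ric} for Hele-Shaw flow. The corresponding martingales were used by Jerison, Levine and Sheffield \cite{JLS} for internal DLA, and by Dembo and Junge \cite{DJ} to bound the edge boundary of DLA on $\mathbb{Z}^d$ from below. Here we combine the conservation law with entropy.

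\subsection{Poisson boundary}
Eldan \cite{Eld} proved that DLA in the hyperbolic plane has positive upper density, and \textbf{Q2} is known to have a positive answer on regular trees (see \cite[Section 6]{BY}). We answer it in general, with a quantitative bound.

\begin{theorem}\label{thm_boundary}
The following statements hold for almost every realization of $A_\infty$.
\begin{enumerate}
\item On every transient regular graph, the random walk from any vertex almost surely visits $A_\infty$ infinitely often.
\item On every non-Liouville Cayley graph, we have
\begin{equation}\label{eq_upper}
\limsup_{n\to\infty}\frac1n\,\big|\{0\le k<n:S_k\in A_\infty\}\big|\ge\frac{\ell}{eD}\qquad\PP_o\text{-almost surely},
\end{equation}
and
\begin{equation}\label{eq_mean}
\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\PP_o(S_k\in A_\infty)\ge\frac{\ell}{eD}.
\end{equation}
\end{enumerate}
\end{theorem}

To see that Item (1) answers \textbf{Q2}, take any metrizable compactification of $V$ in which the walk converges almost surely, and let $\nu$ be the law of its limit. The closure of $A_\infty$ has full $\nu$-measure, so it contains every point of the support of $\nu$. For the Martin compactification, this support equipped with $\nu$ is the Poisson boundary. For a non-elementary hyperbolic group, we conclude that every point of the Gromov boundary is a limit of vertices of $A_\infty$.

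We expect that \eqref{eq_upper} can be strengthened.

\begin{conjecture}
On every non-Liouville Cayley graph, the set $\{k:S_k\in A_\infty\}$ almost surely has positive lower density.
\end{conjecture}

\subsection{Number of ends}
We regard $A_\infty$ as an induced subgraph of $\cG$. The number of ends of a Cayley graph depends only on the group. The same is not true of the aggregate, even in the hyperbolic setting.

\begin{theorem}\label{thm_ends}
There is a one-ended hyperbolic group $\Gamma$ with finite symmetric generating sets $\Sigma_1$ and $\Sigma_2$ such that almost surely
\begin{enumerate}
\item on $\mathrm{Cay}(\Gamma,\Sigma_1)$, the aggregate $A_\infty$ has exactly one end;
\item on $\mathrm{Cay}(\Gamma,\Sigma_2)$, the aggregate $A_\infty$ has infinitely many ends.
\end{enumerate}
\end{theorem}

Thus both behaviors in \textbf{Q3} occur on non-amenable and on hyperbolic groups, and no property of the group or quasi-isometry invariant of the graph separates them. We do not determine the number of ends for every Cayley graph. In particular, the case of $\mathbb{Z}^d$ remains open.

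The group $\Gamma$ is the symmetry group of a hyperbolic triangulation of large degree. On the triangulation, DLA leaves only finite holes. On its line graph, a local obstruction prevents two branches from ever merging.

The rest of the paper is arranged as follows. Section \ref{sec_pre} collects notation and known results, and embeds DLA in continuous time. Theorems \ref{thm_radius}, \ref{thm_boundary} and \ref{thm_ends} are proved in Sections \ref{sec_radius}, \ref{sec_density} and \ref{sec_ends} respectively.

\section{Preliminaries}\label{sec_pre}

\subsection{Notations for graphs}
\begin{itemize}
\item \textbf{Connectivity:} A set of vertices is connected if it induces a connected subgraph. Its components are those of the induced subgraph.
\item \textbf{Ends:} The number of ends of an infinite connected set $A$ is the supremum, over finite $F\subset A$, of the number of infinite components of $A\setminus F$.
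\item \textbf{Line graph:} The vertices of the line graph of $\cG$ are the edges of $\cG$. Two distinct edges are adjacent when they share an endpoint.
\item \textbf{Constants:} The letters $C$ and $c$ denote positive constants that may change between occurrences. Numbered constants are fixed.
\end{itemize}

\subsection{Boundaries in triangulations}
We need the following special case of a result of Tim\'ar. It applies to locally finite triangulations of the plane.

\begin{lemma}[{\cite{Tim}}]\label{lem_timar}
Let $\cG$ be a connected, locally finite, one-ended graph whose cycle space is generated by triangles. Let $U\subset V$ be finite and connected, and let $W$ be the infinite component of $V\setminus U$. Then $\partial U\cap W$ is connected.
\end{lemma}

\subsection{Random walk}
Let $P$ be the transition operator, $p_k(x,y):=\PP_x(S_k=y)$, and $\tau_K:=\inf\{k\ge0:S_k\in K\}$.

\textbf{Green's function:} Put $g(x,y):=\sum_{k\ge0}p_k(x,y)$ and $g(x,A):=\sum_{y\in A}g(x,y)$. Since $\cG$ is regular, we have $g(x,y)=g(y,x)\le g(x,x)$. Decomposing the walk at its last visit to a finite set $K$ gives
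\begin{equation}\label{eq_lastexit}
\sum_{y\in K}g(x,y)\,\Es_K(y)=\PP_x(\tau_K<\infty),\qquad x\in V.
\end{equation}

\textbf{Entropy and speed:} The next lemma summarizes the part of the entropy theory of random walks that we use.

\begin{lemma}[{\cite{Der,KV}; see also \cite[Chapter 14]{LP}}]\label{lem_entropy}
On a Cayley graph there are constants $h,\ell\ge0$ such that $\PP_o$-almost surely
\[
-\frac1k\log p_k(o,S_k)\to h\qquad\text{and}\qquad\frac{|S_k|}{k}\to\ell.
\]
The graph is non-Liouville if and only if $h>0$, and if and only if $\ell>0$.
\end{lemma}

\subsection{DLA in continuous time}\label{sec_clocks}
Let $\{\cA_t\}_{t\ge0}$ be the Markov chain which starts from $\{o\}$ and, in state $A$, adds each $y\in\partial A$ at rate $\Es_{\overline A}(y)$. The total rate is positive and at most $D|A|$. Hence the chain makes infinitely many jumps and does not explode. Its jump chain is $\{A_n\}_{n\ge1}$.

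We construct this process from independent \emph{clocks}. The clock of a vertex $v$ is a Poisson process of rate one on $(0,\infty)$, each point of which is marked by an independent random walk from $v$. Let $\alpha_v$ be the first time at which $v$ has a neighbor in the aggregate. A point $s$ of the clock acts at time $\alpha_v+s$. It adds $v$ if $v$ is still vacant and, after step $0$, its walk avoids the closure of the current aggregate. By the memoryless property, this gives the required rates.

Let $\sigma_v\in[0,\infty]$ be the time at which $v$ is added, and let $\xi_v$ be the first point of its clock. For an added vertex $v\ne o$, the neighbor $u$ with $\sigma_u=\alpha_v$ is called the \emph{predecessor} of $v$. It satisfies
\begin{equation}\label{eq_delay}
\sigma_v\ge\sigma_u+\xi_v.
\end{equation}
The next lemma is the path-counting argument of Kesten \cite{K87}.

\begin{lemma}\label{lem_speed}
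Almost surely, $\limsup_{t\to\infty}\rad(\cA_t)/t\le eD$.
\end{lemma}

\begin{proof}
Suppose that $\rad(\cA_t)\ge r$ for an integer $r\ge1$. Following predecessors and using \eqref{eq_delay}, we find a self-avoiding path $o,v_1,\dots,v_r$ with $\sum_{i=1}^r\xi_{v_i}\le t$. The $\xi_v$ are independent standard exponential variables, so such a path exists with probability at most $D^rt^r/r!\le(eDt/r)^r$. For $t=r/a$ with $a>eD$, this is summable in $r$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Logarithmic radius on non-Liouville graphs}\label{sec_radius}

The proof of Theorem \ref{thm_radius} has two steps. We first show that a random walk spends expected time about $t$ in $\cA_t$. We then show that, when the entropy is positive, only an exponentially large set can hold the walk for that long.

\subsection{A conservation law}

\begin{lemma}\label{lem_green}
On any transient regular graph, almost surely, for all $x\in V$,
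\begin{equation}
\lim_{t\to\infty}\frac{g(x,\cA_t)}{t}=\PP_x\big(\tau_{\overline{A_\infty}}<\infty\big)=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_t(x):=\PP_x(\tau_{\overline{\cA_t}}<\infty)$. As $t\to\infty$, it increases to $\phi(x):=\PP_x(\tau_{\overline{A_\infty}}<\infty)$. The function $\Es_{\overline A}$ vanishes on $A$. Therefore \eqref{eq_lastexit} shows that the drift of $g(x,\cA_t)$ equals $\phi_t(x)$, and that
\[
M_t:=g(x,\cA_t)-g(x,o)-\int_0^t\phi_s(x)\,ds
\]
is a local martingale. Its predictable quadratic variation is
\[
\int_0^t\sum_{y\in\partial\cA_s}g(x,y)^2\,\Es_{\overline{\cA_s}}(y)\,ds\le g(x,x)\,t,
\]
so it is a square-integrable martingale. By Doob's inequality, the probability that $\sup_{t\le2^j}|M_t|\ge2^{2j/3}$ is at most $g(x,x)2^{-j/3}$. Hence $M_t=o(t)$ almost surely, and $g(x,\cA_t)/t\to\phi(x)$ simultaneously for all $x$.

Now divide the identity $(I-P)g(\cdot,\cA_t)=\mathbf 1_{\cA_t}$ by $t$ and let $t\to\infty$. This shows that $\phi$ is harmonic on all of $V$. Since $\phi\le1$ and $\phi(o)=1$, the maximum principle gives $\phi\equiv1$.
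\end{proof}

\subsection{Time spent in a set of given cardinality}
On a transient Cayley graph, define
\[
\Phi(n):=\sup\{g(x,A):x\in V,\ |A|\le n\}.
\]
Note that $\Phi(n)\le n\,g(o,o)<\infty$. The following estimate is in the spirit of the relation between entropy and the decay of Green's function in \cite{BHM}.

\begin{lemma}\label{lem_Phi}
On a non-Liouville Cayley graph, $\limsup_{n\to\infty}\Phi(n)/\log n\le1/h$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,\frac14)$ and let $h':=(1-\epsilon)h$. By Lemma \ref{lem_entropy} and transitivity, there is $k_0$ such that for all $x$,
\[
\PP_x\big(p_k(x,S_k)\le e^{-h'k}\text{ for all }k\ge k_0\big)\ge1-\epsilon.
\]
Let $q$ be the least integer with $q\ge k_0$ and $n\sum_{k\ge q}e^{-h'k}\le\epsilon$. Then $q=(\log n)/h'+O(1)$. If $|A|\le n$, then
\[
\PP_x(S_k\in A\text{ for some }k\ge q)\le\epsilon+\sum_{k\ge q}\sum_{y\in A}p_k(x,y)\mathbf 1_{\{p_k(x,y)\le e^{-h'k}\}}\le2\epsilon.
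\]
Applying the strong Markov property at the first such $k$, we get $\Phi(n)\le q+2\epsilon\Phi(n)$. Thus $\Phi(n)\le q/(1-2\epsilon)$, and the lemma follows by letting $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_radius}}
The lower bound follows from $n\le D^{\rad(A_n)+1}$. For the upper bound, let $t_n$ be the time at which the aggregate reaches size $n$. Then $t_n\to\infty$. By Lemmas \ref{lem_speed}, \ref{lem_green} and \ref{lem_Phi} in turn, almost surely
\[
\rad(A_n)\le(eD+o(1))\,t_n=(eD+o(1))\,g(o,A_n)\le\Big(\frac{eD}{h}+o(1)\Big)\log n.
\]
This proves the theorem. \qed

\section{Positive density along the random walk}\label{sec_density}

This section contains the proof of Theorem \ref{thm_boundary}. We fix a realization of $\{\cA_t\}_{t\ge0}$ for which the conclusions of Lemmas \ref{lem_speed} and \ref{lem_green} hold. All probabilities below refer to the walk. Let
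\[
N_t:=\big|\{k\ge0:S_k\in\cA_t\}\big|.
\]

\begin{lemma}\label{lem_visits}
On a non-Liouville Cayley graph, there is $C_1>0$ such that for every $x$,
\begin{equation}\label{eq_moments}
\lim_{t\to\infty}\frac{\EE_xN_t}{t}=1\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\EE_xN_t^2}{t^2}\le C_1.
\end{equation}
Moreover, $\limsup_{t\to\infty}N_t/t\ge1$ holds $\PP_o$-almost surely.
\end{lemma}

\begin{proof}
The first limit is Lemma \ref{lem_green}. By the Markov property,
\[
\EE_xN_t^2\le2\sum_{y\in\cA_t}g(x,y)\,g(y,\cA_t)\le2\,\Phi(|\cA_t|)\,\EE_xN_t.
\]
Lemma \ref{lem_speed} gives $\log|\cA_t|\le(eD\log D+o(1))t$. Together with Lemma \ref{lem_Phi}, this proves \eqref{eq_moments}.

Fix $\epsilon\in(0,1)$ and let $\mathsf E:=\{\limsup_{t\to\infty}N_t/t\ge1-\epsilon\}$. By \eqref{eq_moments} and the Paley--Zygmund inequality,
\[
\liminf_{t\to\infty}\PP_x\big(N_t\ge(1-\epsilon)\EE_xN_t\big)\ge\epsilon^2/C_1.
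\]
Fatou's lemma along integer times then gives $\PP_x(\mathsf E)\ge\epsilon^2/C_1$ for every $x$. Deleting the first step of the walk changes $N_t$ by at most one, so $\mathsf E$ is shift-invariant. By L\'evy's zero--one law, $\PP_{S_k}(\mathsf E)\to\mathbf 1_{\mathsf E}$ almost surely. The uniform lower bound forces $\PP_o(\mathsf E)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_boundary}]
(1) By Lemma \ref{lem_green}, the walk from any vertex hits $\overline{A_\infty}$ almost surely. By the Markov property, it does so infinitely often. At each such visit, it is either in $A_\infty$ or steps into $A_\infty$ with probability at least $1/D$. Hence it visits $A_\infty$ infinitely often.

(2) Fix $\beta>eD/\ell$. Let $\mathsf F_t$ be the event that $S_k\notin\cA_t$ for all $k\ge\beta t$. By Lemmas \ref{lem_entropy} and \ref{lem_speed}, almost surely $\mathsf F_t$ occurs for all large $t$. On $\mathsf F_t$,
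\[
\big|\{0\le k<\beta t:S_k\in A_\infty\}\big|\ge N_t.
\]
By Lemma \ref{lem_visits}, the left side of \eqref{eq_upper} is therefore at least $1/\beta$. Next, take $t=n/\beta$. The Cauchy--Schwarz inequality and \eqref{eq_moments} give
\[
\sum_{k=0}^{n-1}\PP_o(S_k\in A_\infty)\ge\EE_oN_t-\big(\EE_oN_t^2\big)^{1/2}\,\PP_o(\mathsf F_t^c)^{1/2}=(1-o(1))\frac n\beta.
\]
Letting $\beta$ decrease to $eD/\ell$, we obtain \eqref{eq_upper} and \eqref{eq_mean}.
\end{proof}

\section{Dependence of the number of ends on the generators}\label{sec_ends}

Throughout this section, $b$ is a large integer and $D=b^2$. The constants $c$ and $c_1$ do not depend on $b$. Let $\TT$ be the graph of the tessellation of the hyperbolic plane by equilateral triangles with $D$ triangles at each vertex, and let $\LL$ be its line graph. Both graphs are regular and transient. Theorem \ref{thm_ends} rests on the following two propositions.

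\begin{proposition}\label{prop_one}
If $b$ is large enough, then DLA on $\TT$ almost surely has one end.
\end{proposition}

\begin{proposition}\label{prop_many}
If $b$ is large enough, then DLA on $\LL$ almost surely has infinitely many ends.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_ends} assuming Propositions \ref{prop_one} and \ref{prop_many}]
Let $\Gamma$ be the symmetry group of the tessellation. It is a discrete cocompact group of isometries of the hyperbolic plane, so it is hyperbolic and one-ended. It acts vertex-transitively and with finite stabilizers on both $\TT$ and $\LL$.

Let $\mathcal H$ be either of these graphs, with base vertex $o$ and distance $d$. Define
\[
\Sigma:=\{\gamma\in\Gamma\setminus\{1\}:d(o,\gamma o)\le1\}\qquad\text{and}\qquad\pi(\gamma):=\gamma o.
\]
The set $\Sigma$ is finite and symmetric, and it generates $\Gamma$ because $\mathcal H$ is connected. Distinct $\gamma,\gamma'$ are adjacent in $\mathrm{Cay}(\Gamma,\Sigma)$ exactly when $d(\pi(\gamma),\pi(\gamma'))\le1$. All fibers of $\pi$ have the same size. Hence $\pi$ maps the walk on the Cayley graph to a lazy walk on $\mathcal H$, which moves with some fixed probability $\kappa>0$.

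Let $A\subset\Gamma$ be finite and non-empty, and let $K:=\overline{\pi(A)}$. Then $\overline A=\pi^{-1}(K)$. To escape from $\overline A$, the projected walk must move at its first step, and later lazy steps are irrelevant. Thus
\[
\Es_{\overline A}(\gamma)=\kappa\,\Es_K(\pi(\gamma)),\qquad\gamma\in\overline A.
\]
It follows that $\pi$ maps DLA on the Cayley graph to DLA on $\mathcal H$, and that each particle lands in a fiber containing no earlier particle. So $\pi$ is a graph isomorphism between the two final aggregates. The choices $\mathcal H=\TT$ and $\mathcal H=\LL$ give $\Sigma_1$ and $\Sigma_2$.
\end{proof}

\subsection{Geometry of the triangulation}
We use the standard description of $\TT$ by layers. Fix a vertex $o$ of $\TT$ and call $|x|$ the \emph{level} of $x$. For each $n\ge1$, the vertices of level $n$ induce a cycle. We orient these cycles consistently, from left to right. A vertex of level $n\ge1$ has one or two neighbors of level $n-1$, and two of level $n$. Its remaining neighbors form an arc in level $n+1$. The arcs of two consecutive vertices share exactly one endpoint, and the arcs are otherwise disjoint.

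We assign each shared endpoint to the left one of its two neighbors in the previous level. This defines a spanning tree rooted at $o$. The words \emph{parent}, \emph{child} and \emph{descendant} always refer to this deterministic tree. Each $x\ne o$ has $m=m(x)\in\{D-5,D-4\}$ children, which we list from left to right as $x_1,\dots,x_m$. Every edge of $\TT$ joins
\begin{enumerate}
\item[(i)] two consecutive vertices of one level, or
\item[(ii)] a vertex and one of its children, or
\item[(iii)] a vertex and the last child of its left neighbor.
\end{enumerate}
Let $\sT(x)$ consist of $x$ and its descendants. A \emph{ray from $x$} is an infinite path that starts at $x$ and always steps to a child.

\begin{definition}
For $x\ne o$, the \emph{core} of $x$ is $\sM(x):=\bigcup_{b<i\le m-b}\sT(x_i)$. A child $x_i$ is \emph{central} if $D/4\le i\le3D/4$.
\end{definition}

For large $b$, every $x\ne o$ has at least $D/3$ central children. The next lemma shows that a path which reaches the core without using $x$ has to cross about $b$ barriers.

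\begin{lemma}\label{lem_cross}
Let $x\ne o$.
\begin{enumerate}
\item For $2\le i\le m-1$, we have $\partial\sT(x_i)\subset\{x\}\cup\sT(x_{i-1})\cup\sT(x_{i+1})$.
\item Suppose that a path starts outside $\sT(x)$, avoids $x$, and ends in $\sT(x_j)$. Then either it meets every ray from $x_i$ for all $2\le i<j$, or it meets every ray from $x_i$ for all $j<i\le m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (i)--(iii) and induction, if two adjacent vertices have level at least $n\ge1$, then their ancestors in level $n$ are equal or consecutive. We apply this with $n=|x|+1$. The only vertex of $\sT(x_i)$ with a neighbor in level $|x|$ is $x_i$. Since $i<m$, that neighbor is $x$.

(2) Consider the final segment of the path inside $\sT(x)\setminus\{x\}$. By Item (1), it starts in $\sT(x_1)$ or in $\sT(x_m)$. A ray from $x_i$ splits each level of $\sT(x)\setminus\{x\}$ into a left part, one vertex of the ray, and a right part. No edge of type (i) or (ii) joins a left part to a right part. The same holds for type (iii), because the last child of a vertex of the ray is never to the left of the ray. Hence the segment meets every ray from $x_i$ whenever $i$ lies strictly between $j$ and the index of the subtree in which the segment starts.
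\end{proof}

We next show that a vacant core provides an escape route. A walk on $\TT$ from $x\ne o$ is \emph{good} if, for all $k\ge1$, the vertex $S_k$ lies in $\sM(x)$ and its neighbors lie in $\{x\}\cup\sM(x)$. A walk on $\LL$ from the edge joining $x$ to its parent is \emph{good} if all its later edges have both endpoints in $\{x\}\cup\sM(x)$.

\begin{lemma}\label{lem_good}
There is $c_1>0$ such that, for all large $b$ and all $x\ne o$, each of these two walks is good with probability at least $c_1$.
\end{lemma}

\begin{proof}
With probability at least $1/3$, the walk on $\TT$ first steps to a central child $z$ of $x$. With probability at least $1/20$, the walk on $\LL$ first steps to an edge $\{x,z\}$ with $z$ central, and then to an edge joining $z$ to one of its children. In both cases we restart time at this point.

Let $l_j$ be the level after $j$ further steps, where the level of an edge is the smaller level of its endpoints. In one step the level changes by at most one, and it decreases with conditional probability at most $3/D$. Moreover, $l_{j+2}\ge l_j+1$ with conditional probability at least $1/3$. This is clear on $\TT$. On $\LL$, the walk chooses an endpoint of its edge and then another edge at that endpoint. With probability $1-O(1/D)$, the new edge leads from the chosen endpoint to the next level. With probability $1/2-O(1/D)$, the walk then chooses the far endpoint of the new edge, and again an edge leading to the next level.

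Consequently, $\{l_{2k}-l_0\}_{k\ge0}$ dominates a random walk whose steps equal $1$ with probability $1/3$, equal $-2$ with probability $1/100$, and equal $0$ otherwise. Its mean step exceeds $1/4$. Hence, with probability at least $c$, we have $l_{2k}\ge l_0+k/4$ for all $k$. Since levels are integers, this implies
\begin{equation}\label{eq_level}
l_j\ge|z|+\lfloor j/8\rfloor\qquad\text{for all }j\ge0.
\end{equation}

It remains to check that \eqref{eq_level} makes the walk good. Assign the interval $[i-1,i]$ to $x_i$, and recursively divide the interval of each vertex equally among its children, in order. Adjacent vertices of $\sT(x)\setminus\{x\}$ have intersecting intervals. As long as the walk stays in this set, the intervals of the visited vertices (or endpoints) therefore have a connected union. By \eqref{eq_level}, its length is at most
\[
2\sum_{j\ge0}(D-5)^{-\lfloor j/8\rfloor}\le20.
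\]
The walk cannot reach $x$, again by \eqref{eq_level}. By Item (1) of Lemma \ref{lem_cross} and induction, it stays forever in the subtrees $\sT(x_i)$ with $D/4-20\le i\le3D/4+20$. For large $b$, these subtrees and their boundaries are contained in $\{x\}\cup\sM(x)$.
\end{proof}

\subsection{One end on the triangulation}
We use the clocks of Section \ref{sec_clocks} on $\TT$. A vertex $x$ is exposed to incoming particles while the aggregate works its way across the barriers towards $\sM(x)$. We will show that this nearly always lasts long enough for $x$ to be added.

For $x\ne o$, let $\zeta_x$ be the first point of the clock of $x$ whose walk is good. Let $I$ be the set of even integers in $[2,b-1]$.

\begin{definition}
A vertex $x\ne o$ is \emph{bad} if $\zeta_x>b/10$, or if one of the sets
\[
\{i\in I:\xi_{x_i}\ge1\},\qquad\{i\in I:\xi_{x_{m+1-i}}\ge1\}
\]
has fewer than $b/10+2$ elements. Let $\mathcal X_0$ be the set of bad vertices. Let $\mathcal X_{k+1}$ consist of $\mathcal X_k$ and all $x\ne o$ with at least two children in $\mathcal X_k$. The vertices of $\mathcal X:=\bigcup_k\mathcal X_k$ are called \emph{exceptional}.
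\end{definition}

\begin{lemma}\label{lem_finite}
For large $b$, almost surely every component of $\mathcal X$ is finite.
\end{lemma}

\begin{proof}
Each of the two sets in the definition has binomial size with mean $|I|/e\sim b/(2e)$. By Lemma \ref{lem_good} and the Chernoff bound, a given vertex is bad with probability at most $e^{-cb}$. This event depends only on the clocks of the vertex and of its children. Hence these events are independent over vertices whose levels have the same parity.

For each $x\in\mathcal X_{k+1}\setminus\mathcal X_k$, choose two children of $x$ in $\mathcal X_k$. Let $U_0\subset\mathcal X$ be finite and connected. Repeatedly adding the chosen children of all vertices that are not bad, we obtain a finite connected set $U\supset U_0$. Every vertex of $U$ is bad or has two children in $U$. Distinct vertices have distinct children, so at least half of the vertices of $U$ are bad. In particular, $U$ contains at least $|U|/4$ bad vertices whose levels have the same parity.

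A given vertex $v$ belongs to at most $(eD)^n$ connected sets of size $n$. Thus, for every $N$, the probability that $v$ lies in an infinite component of $\mathcal X$ is at most
\[
\sum_{n\ge N}(eD)^n\,2^n\,e^{-cbn/4}.
\]
As $D=b^2$, for large $b$ this tends to zero when $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem_filled}
For large $b$, almost surely $V\setminus A_\infty\subset\mathcal X$.
\end{lemma}

\begin{proof}
We first prove that, for all $t\ge0$ and all non-exceptional $x\ne o$,
\begin{equation}\label{eq_order}
\cA_t\cap\sM(x)\ne\emptyset\quad\Longrightarrow\quad x\in\cA_t.
\end{equation}
Suppose not. Let $t$ be the first jump time at which \eqref{eq_order} fails, and let $x$ be a vertex for which it fails. Before time $t$, the aggregate avoids $\{x\}\cup\sM(x)$. The vertex added at time $t$ lies in $\sM(x)$. By Item (1) of Lemma \ref{lem_cross}, its predecessor lies in $\sT(x_b)$ or in $\sT(x_{m+1-b})$. We treat the first case. The second is identical with the order of the children reversed.

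We claim the following for every $i\in I$ such that $x_i$ is not exceptional:
\begin{equation}\label{eq_claim}
\text{if $s<t$ and $\cA_s$ meets $\sT(x_j)$ for some $i<j\le b$, then $\sigma_{x_i}\le s$.}
\end{equation}
Indeed, $\cA_s$ contains a path from $o$ to $\sT(x_j)$, and this path avoids $\{x\}\cup\sM(x)$. The second alternative in Item (2) of Lemma \ref{lem_cross} is therefore impossible, so the path meets every ray from $x_i$. Some of these rays are contained in $\{x_i\}\cup\sM(x_i)$. Since \eqref{eq_order} holds at time $s$, we get $x_i\in\cA_s$. This proves the claim.

The vertex $x$ is not bad and has at most one exceptional child. Hence there are $i_1<\dots<i_r$ in $I$, with $r\ge b/10+1$, such that each $y_k:=x_{i_k}$ is non-exceptional and satisfies $\xi_{y_k}\ge1$. By \eqref{eq_claim} with $j=b$, we have $\sigma_{y_k}<t$ for all $k$. The predecessor of $y_{k+1}$ is not $x$, so it lies in some $\sT(x_j)$ with $|j-i_{k+1}|\le1$. As the elements of $I$ are even and less than $b$, we have $i_k<j\le b$. By \eqref{eq_claim} and \eqref{eq_delay}, it follows that $\sigma_{y_{k+1}}\ge\sigma_{y_k}+1$. Since $y_1$ is a neighbor of $x$, we obtain
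\[
t>\sigma_{y_r}\ge\sigma_{y_1}+r-1\ge\alpha_x+b/10\ge\alpha_x+\zeta_x.
\]
Thus a good walk acts at $x$ while the aggregate still avoids $\{x\}\cup\sM(x)$. This walk escapes, so $x$ is added before time $t$. This contradiction proves \eqref{eq_order}.

Finally, by Lemma \ref{lem_good}, the walk from $x$ stays in $\sM(x)$ at all positive times with positive probability. By Item (1) of Theorem \ref{thm_boundary}, $A_\infty$ meets $\sM(x)$ for every $x\ne o$. Now \eqref{eq_order} gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_one}]
By Lemmas \ref{lem_finite} and \ref{lem_filled}, all components of $V\setminus A_\infty$ are finite. Let $F\subset A_\infty$ be finite and non-empty, and let $B$ be a ball containing $\overline F$. Let $U$ be the union of $B$ and all components of $V\setminus A_\infty$ that meet $\overline B$. Then $U$ is finite and connected, and $\partial U\subset A_\infty\setminus F$. Let $W$ be the infinite component of $V\setminus U$.

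Since $A_\infty$ is connected, each infinite component of $A_\infty\setminus F$ contains a neighbor of $F$. It therefore meets both $U$ and $W$, and so it meets $\partial U\cap W$. By Lemma \ref{lem_timar}, this last set is connected. Hence $A_\infty\setminus F$ has only one infinite component.
\end{proof}

\subsection{Infinitely many ends on the line graph}
An aggregate in $\LL$ is a set of edges of $\TT$. Let $B_t$ be the set of endpoints of the edges in $\cA_t$. Then $\overline{\cA_t}$ consists of all edges that meet $B_t$. If both endpoints of an edge lie in $B_t$, then all its neighbors in $\LL$ lie in $\overline{\cA_t}$, and its escape probability is zero. Thus every added edge brings a new endpoint, and the aggregate is always a subtree of $\TT$. An infinite locally finite tree has the same number of ends as its line graph, so it suffices to study this subtree.

\begin{lemma}\label{lem_positive}
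For large $b$ there is $\delta=\delta(b)>0$ with the following property. Starting from any finite subtree of $\TT$ with at least one edge, DLA on $\LL$ produces a tree with infinitely many ends with probability at least $\delta$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_many} assuming Lemma \ref{lem_positive}]
By the Markov property, given $A_1,\dots,A_n$, the conditional probability that $A_\infty$ has infinitely many ends is at least $\delta$. By L\'evy's zero--one law, this event has probability one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_positive}]
It is convenient to place the clocks on the vertices of $\TT$. The clock of $v$ now has rate $D$. Each point is marked by a uniformly chosen edge at $v$ and by a walk on $\LL$ from that edge. The clock starts at the first time $\alpha_v\ge0$ at which $v$ has a neighbor in $B_t$. A point adds its edge if $v\notin B_t$, the other endpoint lies in $B_t$, and the walk avoids $\overline{\cA_t}$ after step $0$. This gives the correct rates.

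Let $\sigma_v$ be the time at which $v$ enters $B_t$, and let $\xi_v$ be the first point of its clock, which is now exponential with rate $D$. For an added vertex $v\notin B_0$, choose as its predecessor a neighbor $u$ with $\sigma_u=\alpha_v$. Then \eqref{eq_delay} remains valid.

\textbf{Step 1: open vertices.} Call a vertex \emph{slow} if some ray from it consists of vertices $w$ with $\xi_w\ge1/D$. Each vertex satisfies this inequality independently with probability $1/e$, and has at least $D-5$ children. By comparison with a Galton--Watson process, a given vertex is slow with probability at least $1/4$ when $b$ is large.

Let $\theta:=1/(10b)$. A vertex $y\ne o$ with children $y_1,\dots,y_m$ is \emph{open} if the following three conditions hold:
\begin{enumerate}
\item[(a)] The clock of $y$ has a point in $[0,\theta]$ marked by the edge to the parent of $y$ and by a good walk.
\item[(b)] Every point of this clock in $[0,\theta]$ is marked by the edge to the parent or by an edge into $\sM(y)$.
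\item[(c)] At least $b/8$ of $y_2,\dots,y_b$ are slow, and at least $b/8$ of $y_{m+1-b},\dots,y_{m-1}$ are slow.
\end{enumerate}
These events are independent. By Lemma \ref{lem_good}, (a) has probability at least $1-e^{-c_1\theta}$. Condition (b) excludes at most $2b+4\le3b$ edges, so it has probability at least $e^{-3b\theta}=e^{-3/10}$. For large $b$, (c) has probability at least $1/2$. Hence $y$ is open with probability at least $c/b$.

\textbf{Step 2: open children attach to their parents.} Call $v\ne o$ \emph{clear} if $\sigma_v<\infty$ and $B_{\sigma_v}\cap\sM(v)=\emptyset$. We claim that if $v$ is clear and $y$ is an open central child of $v$, then $y$ is clear and the edge $\{v,y\}$ belongs to $A_\infty$.

The set $\sT(y)$ and all neighbors of $y$ other than $v$ lie in $\sM(v)$. Thus they are vacant at time $\sigma_v$, and $\alpha_y=\sigma_v$. Suppose that, for some $t\le\sigma_v+\theta$, the set $B_t$ meets $\sM(y)$ but does not contain $y$. Following predecessors gives a path from $B_0$ to $\sM(y)$ that starts outside $\sT(y)$ and avoids $y$. By Item (2) of Lemma \ref{lem_cross} and (c), this path contains at least $b/8$ distinct vertices $w$ with $\xi_w\ge1/D$, each in some $\sT(y_i)$ with $2\le i\le m-1$. By Item (1) of that lemma, their predecessors lie in $\sT(y)$, and so were added after time $\sigma_v$. Summing \eqref{eq_delay} along the path gives
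\[
t\ge\sigma_v+\frac{b}{8D}=\sigma_v+\frac1{8b}>\sigma_v+\theta,
\]
which is a contradiction.

Therefore $\sM(y)$ remains vacant up to and including time $\min\{\sigma_y,\sigma_v+\theta\}$. If $y$ has not been added earlier, then the point in (a) adds it. Hence $\sigma_y\le\sigma_v+\theta$, and $y$ is clear. Since $\sM(y)$ is vacant at time $\sigma_y$, condition (b) shows that $y$ is attached by the edge $\{v,y\}$. This proves the claim.

\textbf{Step 3: a branching process.} Let $x$ be a vertex of $B_0$ of maximal level. Then $x\ne o$, and $x$ is clear. Consider the tree of those descendants of $x$ that are reached through central children only. Whether a vertex $y$ of this tree is open depends on its own clock and on the clocks in the subtrees of its non-central children. These sets of clocks are disjoint for distinct $y$, so the events are independent.

Every vertex of this tree has at least $D/3$ children, each of which is open with probability at least $c/b$. The descendants joined to $x$ through open vertices therefore dominate a Galton--Watson tree with binomial offspring law of mean at least $cb/3$. For large $b$, this mean exceeds one. With a probability $\delta>0$ that depends only on $b$, the Galton--Watson tree survives, and then it almost surely has infinitely many ends. By Step 2, all the edges joining these descendants to $x$ belong to $A_\infty$. A tree has at least as many ends as any of its subtrees, and the lemma follows.
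\end{proof}

\end{document}
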